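\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\del}{\partial}

\begin{document}

\title{Efficient trisections and the 11/8--Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Trisected 11/8--Conjecture of Lambert-Cole and Meier is equivalent to the 11/8--Conjecture for all closed, simply-connected, smooth four-manifolds. Both are equivalent to a statement about words in a free group. The reason is that every such manifold, after connected sum with enough $K3$ surfaces, has a Kirby diagram that is a closed pure braid, and therefore has an efficient trisection. The method also applies to knotted surfaces. As a corollary, every complex curve with cyclic complement group in a simply-connected complex surface admits an efficient bridge trisection after blowing up finitely many points away from the curve.
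\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A closed, simply-connected, smooth four-manifold is determined up to homeomorphism by its intersection form~\cite{Freedman}. After the theorems of Rokhlin and Donaldson~\cite{Donaldson}, deciding which forms occur comes down to one inequality, conjectured by Matsumoto in 1982~\cite{Matsumoto}.

\begin{conjecture}[11/8--Conjecture]\label{conj:118}
If $X$ is a closed, simply-connected, smooth, spin four-manifold, then $b_2(X)\geq\frac{11}{8}|\sigma(X)|$.
\end{conjecture}

Equality holds for the $K3$ surface, which has $b_2=22$ and $\sigma=-16$. Furuta proved the inequality with $10/8$ in place of $11/8$~\cite{Furuta}, and Hopkins, Lin, Shi, and Xu determined the limit of his method~\cite{HLSX}. The purpose of this paper is to show that the conjecture is decided by four-manifolds with very special decompositions.

A \emph{$(g,0)$--trisection} of $X$, in the sense of Gay and Kirby~\cite{GK}, is a decomposition $X=Z_1\cup Z_2\cup Z_3$ in which
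\begin{enumerate}
\item each $Z_i$ is a four-ball;
\item each $H_i=Z_{i-1}\cap Z_i$ is a three-dimensional handlebody of genus $g$; and
\item $Z_1\cap Z_2\cap Z_3$ is the common boundary of the $H_i$.
\end{enumerate}
In this case $X$ is simply-connected and $g=b_2(X)$. Following Lambert-Cole and Meier~\cite{LM}, we call such a trisection \emph{efficient}.

\subsection{Geography for efficient trisections}

Lambert-Cole and Meier proposed efficiently trisected manifolds as a restricted setting for the geography problem. They showed, as did Spreer and Tillmann~\cite{ST}, that every even, indefinite form allowed by Conjecture~\ref{conj:118} occurs in this setting, and they formulated the following special case~\cite[Section~1.7]{LM}.

\begin{conjecture}[Trisected 11/8--Conjecture]\label{conj:tri}
If $X$ has a $(g,0)$--trisection and an even, indefinite intersection form, then $g\geq\frac{11}{8}|\sigma(X)|$.
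\end{conjecture}

The hypothesis is a strong one. It implies that $X$ can be built without 1--handles or 3--handles, and it constrains the attaching link of the 2--handles as well. For example, the recently announced exotic copies of $S^2\times S^2$ (see~\cite{Pencils} and the references there) cannot satisfy it, because genus two trisections are standard~\cite{MZ2}. Nevertheless, we show that the special case is the whole conjecture.

\begin{theorem}\label{thmx:equiv}
The Trisected 11/8--Conjecture is equivalent to the 11/8--Conjecture.
\end{theorem}

Wall's theorem~\cite{Wall} makes any simply-connected spin four-manifold standard after connected sum with copies of $S^2\times S^2$. This is of no help here, since each copy adds two to $b_2$ and nothing to the signature. We stabilize with $K3$ instead. When $\sigma(X)\leq0$, doing so leaves $b_2-\frac{11}{8}|\sigma|$ unchanged.

\begin{theorem}\label{thmx:stable}
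Let $X$ be a closed, simply-connected, smooth four-manifold, and let $Z$ be $K3$, $\CP^2$, or $\overline{\CP}^2$. For all sufficiently large $k$, the manifold $X\#kZ$ is obtained from $B^4$ by attaching 2--handles along a closed pure braid and capping off with a 4--handle. In particular, $X\#kZ$ admits an efficient trisection.
\end{theorem}

Lambert-Cole and Meier also asked whether the intersection form of a smooth four-manifold is always the form of an efficiently trisected one. For simply-connected manifolds, Theorem~\ref{thmx:stable} gives an affirmative answer after adding copies of the $K3$ lattice.

\subsection{Artin presentations}

An \emph{Artin presentation} is a presentation $\langle x_1,\dots,x_n\mid r_1,\dots,r_n\rangle$ whose relators satisfy
\[(r_1^{-1}x_1r_1)(r_2^{-1}x_2r_2)\cdots(r_n^{-1}x_nr_n)=x_1x_2\cdots x_n\]
in the free group. Its \emph{matrix} records the exponent sum of $x_j$ in $r_i$, and is symmetric. These presentations go back to Gonz\'alez-Acu\~na, and Winkelnkemper~\cite{Win} associated a smooth four-manifold to each of them. He observed that gauge theory thereby restricts the matrices of Artin presentations of the trivial group. Calcut and Winkelnkemper showed that the elliptic surfaces $E(n)$ arise in this way~\cite{CW}.

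Theorem~\ref{thmx:stable} says that every closed, simply-connected four-manifold arises in this way after stabilization. It therefore lets us pass back from group theory to topology.

\begin{theorem}\label{thmx:artin}
The 11/8--Conjecture is equivalent to the following statement. If an Artin presentation on $n$ generators presents the trivial group, and its matrix $A$ has even diagonal entries, then $n\geq\frac{11}{8}|\sigma(A)|$.
\end{theorem}

\subsection{Efficient decompositions of complex curves}

Bridge trisections of surfaces in four-manifolds were introduced by Meier and Zupan~\cite{MZ}. A closed surface $\cK\subset X$ has an \emph{efficient bridge trisection} if $X$ has an efficient trisection in which each $\cK\cap Z_i$ is a single boundary-parallel disk and each $\cK\cap H_i$ is a trivial tangle. This forces $\cK$ to be connected and $\pi_1(X\setminus\cK)$ to be cyclic. After stabilization there is no other obstruction.

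\begin{theorem}\label{thmx:bridge}
Let $X$ and $Z$ be as in Theorem~\ref{thmx:stable}, and let $\cK\subset X$ be a closed, connected, smooth surface with $\pi_1(X\setminus\cK)$ cyclic. For all sufficiently large $k$, the pair $(X\#kZ,\cK)$ admits an efficient bridge trisection. Here the sums are taken away from $\cK$.
\end{theorem}

Conjecture~1.5 of~\cite{LM} predicts that complex curves need no stabilization. Taking $Z=\overline{\CP}^2$ proves this up to birational equivalence.

\begin{corollary}
Let $C$ be a smooth, connected complex curve in a compact, simply-connected complex surface $X$, with $\pi_1(X\setminus C)$ cyclic. After blowing up finitely many points of $X\setminus C$, the pair admits an efficient bridge trisection.
\end{corollary}

\subsection{Earlier ideas and remaining questions}

Removing crossings by tubing into spheres goes back to Norman~\cite{Norman}, and changing crossings by blowing up is a standard move of Kirby calculus. Marengon and Mihajlovi\'c used plumbings of spheres in $K3$ to slice knots~\cite{MM}. Section~\ref{sec:handles} applies the same idea to attaching circles. The main new ingredient is Lemma~\ref{lem:throw}, a version of Alexander's braiding move~\cite{Alexander} that never requires an arc to be subdivided. This is what produces \emph{pure} braids.

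We do not prove or disprove the 11/8--Conjecture. Nor do we settle Conjectures~1.2 and~1.5 of~\cite{LM}, on complex surfaces and curves, without blow-ups. Our value of $k$ depends on a diagram for $X$, which suggests the following question.

\begin{question}
Can $k$ in Theorem~\ref{thmx:stable} be bounded in terms of the trisection genus of $X$?
\end{question}

\subsection*{Organization}

In Section~\ref{sec:braids}, we relate pure braids to open books and trisections, and we isolate the two properties of $K3$ that we need. The first is used in Section~\ref{sec:handles} to remove 1--handles and 3--handles. The second is used in Section~\ref{sec:throw} to braid the remaining link, which proves Theorem~\ref{thmx:stable}. In Section~\ref{sec:geography}, we deduce Theorems~\ref{thmx:equiv} and~\ref{thmx:artin}. In Section~\ref{sec:surfaces}, we prove Theorem~\ref{thmx:bridge}.

\section{Pure braids, open books, and trisections}\label{sec:braids}

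In this section, we fix notation and introduce the manifolds with which we stabilize. All three-manifolds and four-manifolds are smooth, connected, and oriented. We write $\nu(\cdot)$ for a closed regular neighborhood, and $W_L$ for the result of attaching 2--handles to $B^4$ along a framed link $L$. See~\cite{GS} for Kirby calculus and Lefschetz fibrations.

\subsection{Artin manifolds}

Given an open book, we write $\theta$ for the fibration of the complement of the binding over $\RR/\ZZ$, and $P_t$ for the closure of $\theta^{-1}(t)$. Near a point of the binding there are cylindrical coordinates $(r,\theta,z)$. To form the \emph{sum} of two open books, remove from each a round ball centered on the binding, and glue the boundary spheres preserving $\theta$.

A link in the complement of the binding is a \emph{pure braid} if each component meets each page once, transversely. For the open book on $S^3$ with disk pages, this is a closed pure braid in the usual sense.

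Let $G\subset S^3$ be a framed, closed pure braid. Each framing curve meets each page once, so the punctured disks extend to a planar open book on $\del W_G$. Its binding consists of the braid axis, which we call the \emph{outer binding}, and the belt circles of the 2--handles. We will use two immediate observations.
\begin{enumerate}
\item[(O1)] If a framed link $L\subset\del W_G$ is a pure braid for this open book, then $G\cup L$ is a closed pure braid in $S^3$. Attaching 2--handles to $W_G$ along $L$ gives $W_{G\cup L}$.
\item[(O2)] The sum of $\del W_G$ and $\del W_{G'}$ along their outer bindings is the open book of a closed pure braid that is a split union of $G$ and $G'$.
\end{enumerate}

\begin{definition}
A closed four-manifold is an \emph{Artin manifold} if it is diffeomorphic to $W_G\cup B^4$ for some framed, closed pure braid $G$.
\end{definition}

By (O2), a connected sum of Artin manifolds is an Artin manifold.

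\begin{proposition}\label{prop:artin-eff}
Every Artin manifold admits an efficient trisection.
\end{proposition}

\begin{proof}
Suppose that $G$ has $n$ strands. Let $D\subset P_0$ be a disk, slightly smaller than the page, that contains $G\cap P_0$. Then $H_2=\nu(D\cup G)$ is a genus $n$ handlebody, and the components of $G$ form a system of cores for it. Its exterior $H_1$ is the product of an interval with a disk with $n$ holes, together with a solid torus around the axis that is attached along a longitudinal annulus. So $H_1$ is also a genus $n$ handlebody.

Let $Z_1$ be the 0--handle, and attach a collar $(H_1\cup H_2)\times I$ to it. Let $Z_2$ be the union of $H_2\times I$ with the 2--handles, and let $Z_3$ be the union of $H_1\times I$ with the 4--handle. The 2--handles cancel the 1--handles of $H_2\times I$, so all three pieces are balls. Finally, $H_3=Z_2\cap Z_3$ is obtained from $H_2$ by surgery on a system of cores, so it is a handlebody.
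\end{proof}

\subsection{Stabilizers}

\begin{definition}
A \emph{stabilizer} is an Artin manifold $Z=W_G\cup B^4$, where $G$ has the following properties.
\begin{enumerate}
\item[(S1)] Two components of $G$, or one component and its framed push-off, form a Hopf link.
\item[(S2)] Some belt circle is unknotted in $\del W_G\cong S^3$.
\end{enumerate}
\end{definition}

The one-strand braids with framing $\pm1$ show that $\CP^2$ and $\overline{\CP}^2$ are stabilizers. That $K3$ is an Artin manifold was shown in~\cite{CW}. We give a direct construction in which (S1) and (S2) are visible.

\begin{proposition}\label{prop:K3}
The $K3$ surface is a stabilizer.
\end{proposition}

\begin{proof}
View $K3$ as the double plane $w^2=x^6+y^6+z^6$. The pencil $[y:z]$ has two base points. Removing a small ball around each leaves a fibration over $\CP^1$ whose regular fiber $F$ has genus two and two boundary components.

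In the chart $z=1$, the fiber over $y$ is $w^2=x^6+(1+y^6)$. There are six singular fibers, lying over the roots of $1+y^6$, and each has one singularity of type $w^2=x^6$. The map $y\mapsto 1+y^6$ sends the six radial paths from $0$ to these roots to a single path. Hence, after perturbation, each singular fiber contributes the same chain $c_1,\dots,c_5\subset F$ of five vanishing cycles.

The part of the fibration over a disk containing one of the six singular values is $F\times D^2$ with five handles attached along this chain. These handles cancel the five 1--handles, so the result is a four-ball. The open book on its boundary is a linear plumbing of five Hopf bands with cores $c_1,\dots,c_5$, and the binding is the torus link $T(2,6)$.

Write $\CP^1=D_+\cup D_-$, where $D_-$ contains one singular value and $D_+$ contains five. The part over $D_-$ is a ball as above; it will be the 4--handle. The part over $D_+$ is another such ball, with twenty 2--handles attached along copies of the $c_i$ in distinct, nearby pages. The boundary of each ball around a base point is Hopf fibered over $\CP^1$, so it splits into solid tori over $D_+$ and $D_-$. This exhibits the ball as a 2--handle attached along a binding component over $D_+$, whose belt circle is a binding component over $D_-$.

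Therefore $K3=W_G\cup B^4$, where $G$ consists of $T(2,6)$ and the twenty curves. The last two belt circles are the components of a torus link $T(2,6)$ in the boundary of the 4--handle. They are unknotted, which gives (S2). Two copies of $c_1$ are parallel copies of the core of a Hopf band, which gives (S1).

It remains to braid $G$. Draw $T(2,6)$ as the closure of the pure braid $\sigma_1^6$. Draw $F$ as two parallel disks, pierced by the axis and joined by six half-twisted bands, so that $c_i$ runs once over bands $i$ and $i+1$. One strand of the braid passes from the first disk to the second along band $i$ and returns along band $i+1$. Follow this strand, slightly inside $F$, across both bands. Then close up by an arc in the first disk that continues around the axis in the same direction. The resulting curve is isotopic to $c_i$ in $F$, and it is a one-strand braid about the axis. Its copies in nearby parallel copies of $F$ are one-strand braids as well. Thus $G$ is a closed pure braid on 22 strands.
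\end{proof}

In Sections~\ref{sec:handles}, \ref{sec:throw}, and~\ref{sec:surfaces}, $Z=W_G\cup B^4$ is a fixed stabilizer.

\section{Removing 1--handles and 3--handles}\label{sec:handles}

In this section, we use (S1). Recall that summing with $Z$ inserts a split copy of $G$ into a Kirby diagram.

\begin{lemma}\label{lem:crossing}
Suppose that a small ball meets a Kirby diagram of $X$ in two strands of attaching circles that form a crossing. Then $X\#Z$ has a diagram with the same 1--handles and the same number of 3--handles, in which this crossing is changed. The components of $G$ are added, framings may change, and the old attaching circles are otherwise unaltered.
\end{lemma}

\begin{proof}
Place $G$ in the ball, split from the two strands. By (S1), there are framed push-offs $S_1$ and $S_2$ of components of $G$ that form a Hopf link. Position $G$ so that this Hopf link lies between the strands. Join one strand to $S_1$ and the other to $S_2$ by the two evident bands, perturbed so as to miss $G$. These band sums are handle slides.

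Ignoring $G$, their effect is to insert a clasp between the strands. The Hopf link can be positioned to give a clasp of either sign, and one of the two signs changes the crossing.
\end{proof}

\begin{proposition}\label{prop:perfect}
If $X$ is closed and simply-connected, then $X\#kZ\cong W_L\cup B^4$ for some $k$ and some framed link $L$.
\end{proposition}

\begin{proof}
Choose a handle decomposition with one 0--handle, one 4--handle, and $m$ 1--handles. The 2--handles are attached to $Y=\#^m(S^1\times S^2)$. Let $x_1,\dots,x_m\subset Y$ be the standard circles, so that $x_i$ meets the $i^{\text{th}}$ belt sphere once and misses the others.

Sum with $m$ copies of $Z$, and select one attaching circle $K_i$ from each copy. The original attaching circles normally generate $\pi_1(Y)$. Sliding $K_i$ over one of them, along a suitable band, multiplies the class of $K_i$ by any prescribed conjugate of that relator or of its inverse. So we may arrange that each $K_i$ is freely homotopic to $x_i$.

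A generic homotopy from $\bigcup K_i$ to $\bigcup x_i$ is a finite sequence of isotopies and crossing changes. Extend the isotopies to $Y$, carrying the other attaching circles along. By general position, each crossing change takes place in a ball that misses the other attaching circles. We realize it by Lemma~\ref{lem:crossing}, using a new copy of $Z$. At the end $K_i=x_i$ for all $i$, and these 2--handles cancel the 1--handles.

The number of 3--handles has not changed. Now turn the decomposition upside down, so that it has no 3--handles, and repeat the argument.
\end{proof}

\section{Braiding by stabilization}\label{sec:throw}

In this section, we use (S2) to turn an arbitrary link into a pure braid. For use in Section~\ref{sec:surfaces}, we also treat arcs with their ends on a fixed unknot.

Let $M_0$ be $S^3$ with its disk open book. Let $M_k$ denote the result of summing $k$ copies of $\del W_G$ into $M_0$ along the outer binding, which we continue to call $O$. By (O2), we have $M_k=\del W_{G_k}\cong S^3$, where the closed pure braid $G_k$ is a split union of $k$ copies of $G$.

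Fix a small meridian $U$ of $O$, parametrized by $\theta$. All sums will be performed away from the disk that it bounds. Let $\Gamma$ be a compact one-manifold, properly embedded in the exterior of $U$.

A \emph{segment} is an arc that misses the binding and on which $\theta$ lifts to a strictly monotone real function. Its \emph{length} is the total change of this function, in absolute value. An oriented segment either \emph{ascends} or \emph{descends}. After a small isotopy, $\Gamma$ is a union of finitely many segments of length less than one, which meet only at their endpoints. We allow corners.

\subsection{Throwing a segment across the binding}

\begin{lemma}\label{lem:throw}
Let $\Gamma\subset M_k$ be such a union of oriented segments, and let $d$ be one of them, of length $\ell$. For some $m\geq0$, there is an orientation-preserving diffeomorphism $M_k\to M_{k+m}$, equal to the identity near $U$, with the following effect.
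\begin{enumerate}
\item The segment $d$ becomes a segment of length $1-\ell$, which ascends if $d$ descends and descends if $d$ ascends.
\item Every other segment becomes a segment of the same length and direction.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is unaffected by reversing the orientation of $d$. So suppose that $d$ descends from angle $b$ to angle $a$, where $b-a=\ell<1$. Until the last step, we allow segments to contain pieces that lie in a page.

\emph{Step 1: Joining $d$ to the binding.}
Over $[a,b]$, the pages of the exterior of $U$ form a trivial bundle of connected surfaces. We can therefore choose a smooth family of embedded arcs $e_t\subset P_t$, for $t\in[a,b]$, that run from $d\cap P_t$ to $O$ in the exterior of $U$ and otherwise miss the binding. In cylindrical coordinates along an interval of $O$, take $e_t$ to be radial at height $z=-t$. The union $C$ of these arcs is an embedded disk.

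By general position, $C\setminus d$ meets $\Gamma$ transversely in finitely many points, none of which is an endpoint of a segment. We may assume that there is one on each of $e_{t_1},\dots,e_{t_m}$, where $b>t_1>\dots>t_m>a$. Put $z_j=-t_j$, and fix a very small $\rho>0$.

Flatten $\Gamma$ into the page $P_{t_j}$ near the $j^{\text{th}}$ intersection point, and push a finger along $e_{t_j}$ within that page. Stop when the finger ends in two radial legs, at heights $z_j\pm2\rho$, joined by a vertical tip at radius $\rho/2$. The function $\theta$ remains weakly monotone on each segment.

The rest of $\Gamma$ now meets $C$ only in the solid cylinder $r<\rho$. Slide $d$ across the part of $C$ outside this cylinder. It then follows $e_b$ to the cylinder $r=\rho$, descends along a helix from angle $b$ to angle $a$, and returns along $e_a$. The helix passes once between the legs of each finger.

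If $m=0$, the solid cylinder contains nothing else. In this case, replace the helix by one that ascends from $b$ to $a+1$, and go to Step~4.

\emph{Step 2: Separating the fingers.}
Choose angles $b=s_0<s_1<\dots<s_m=a+1$. Replace the helix by the following path on the cylinder $r=\rho$. For $j=1,\dots,m$, move vertically in the page $P_{s_{j-1}}$ to height $z_j$. Then descend along the circle at that height from angle $s_{j-1}$ to angle $s_j-1$; call this circular arc $\alpha_j$. At the end, move vertically in $P_a$ to meet $e_a$. Note that $\alpha_j$ has length less than one, and that it passes through the angle $t_j$, because $[s_j-1,s_{j-1}]\supset[a,b]$.

This replacement is an isotopy. Indeed, in the slab $|z-z_j|\leq3\rho$, each of the two paths crosses the half-plane $\theta=t_j$ exactly once. Both do so between the legs of the finger and in the descending direction, so they can be made to agree in that slab. Outside these slabs, the solid cylinder contains no other part of $\Gamma$, and both paths are weakly monotone in $z$. Hence they are isotopic there, relative to their ends.

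\emph{Step 3: Inserting the stabilizers.}
Let $\cB_j$ be the round ball of radius $\rho$ centered on $O$ at height $z_j$. The arc $\alpha_j$ lies on its equator. The only part of $\Gamma$ in its interior is a vertical chord in the page $P_{t_j}$, which crosses the equatorial plane.

Sum with $\del W_G$ at this ball. That is, replace $\cB_j$ by the complement $N$ of a round ball in $\del W_G$. Since $\del W_G\cong S^3$, the manifold $N$ is a three-ball. By (S2), its interior contains an unknotted binding component $K$.

Choose a smooth family of embedded arcs $f_t$ in the pages of $N$, for $t\in[s_j-1,s_{j-1}]$, running from the equator of $\del N$ to a fixed point $u\in K$. Their union is an embedded disk $\Delta$, with
\[\del\Delta=\alpha_j\cup f_{s_{j-1}}\cup f_{s_j-1}.\]
In the page at angle $t_j$, let $\beta$ be the frontier of a thin neighborhood of $f_{t_j}\cup K$. Spread its two ends along $\del N$, within this page, until they are the endpoints of the chord. The disk $\Delta$ meets this page only in $f_{t_j}$, so $\beta$ is disjoint from $\Delta$.

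Closing up $\beta$ by an arc in $\del N$ gives a knot parallel to $K$. So $\beta$ is an unknotted arc in the ball $N$. Consequently, the identification $\del\cB_j=\del N$ extends to a diffeomorphism $\cB_j\to N$ that takes the chord to $\beta$. Apply this diffeomorphism. The finger still lies in the page at angle $t_j$.

Now slide $\alpha_j$ across $\Delta$ to $f_{s_{j-1}}\cup f_{s_j-1}$. At $u$, push this arc slightly off $K$ into the wedge $s_{j-1}\leq\theta\leq s_j$. The new arc travels out in the page at angle $s_{j-1}$, ascends to angle $s_j$ near $u$, and returns in the page at angle $s_j$.

Having done this for each $j$, we find that $d$ ascends weakly from $s_0=b$ to $s_m=a+1$.

\emph{Step 4: Tilting.}
On every segment, $\theta$ is now weakly monotone and has the required nonzero total change. A $C^1$--small perturbation in the $\theta$--direction, fixing the endpoints of the segments, makes it strictly monotone. All of our isotopies extend to ambient isotopies that are fixed near $U$.
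\end{proof}

\subsection{Pure braids}

\begin{proposition}\label{prop:braid}
Let $\Gamma\subset M_0$ be a compact one-manifold, properly embedded in the exterior of $U$. Suppose that each arc of $\Gamma$ has its two ends at distinct, nonzero angles. For some $k$, there is an orientation-preserving diffeomorphism $M_0\to M_k$, equal to the identity near $U$, under which
\begin{enumerate}
\item the circles of $\Gamma$ become a pure braid; and
\item each arc of $\Gamma$ becomes a segment that misses the page $P_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Orient the circles arbitrarily. If an arc has its ends at angles $0<s<s'<1$, orient it from $s$ to $s'$. Cut $\Gamma$ into segments, and apply Lemma~\ref{lem:throw} to each ascending segment in turn. Every component now descends throughout.

Suppose that a component descends by a total of $\lambda>0$. Cut it afresh into $q=\lfloor\lambda\rfloor+1$ segments of length $\lambda/q<1$. Do this for every component, and apply Lemma~\ref{lem:throw} to each of the new segments in turn. The component now ascends throughout, by a total of
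\[q\left(1-\frac{\lambda}{q}\right)=\lfloor\lambda\rfloor+1-\lambda\in(0,1].\]
For a circle this total is an integer, so it equals one. For an arc it is congruent to $s'-s$ modulo one, so it equals $s'-s$. Rounding the corners completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:stable}]
Each of the three manifolds $Z$ is a stabilizer. By Proposition~\ref{prop:perfect}, we have $X\#k_1Z\cong W_L\cup B^4$ for some $k_1$ and $L$. By Proposition~\ref{prop:braid}, there is an orientation-preserving diffeomorphism $\psi\colon S^3\to\del W_{G_{k_2}}$ such that $\psi(L)$ is a pure braid.

The manifold $W_{G_{k_2}}$ is the complement of a ball in $k_2Z$. Attaching 2--handles along $\psi(L)$, with the transported framings, and then attaching a 4--handle therefore gives $k_2Z\#(X\#k_1Z)$. By (O1), this is an Artin manifold. Further sums with $Z$ preserve this property, and Proposition~\ref{prop:artin-eff} supplies the trisection.
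\end{proof}

\section{The 11/8--Conjecture}\label{sec:geography}

In this section, we prove Theorems~\ref{thmx:equiv} and~\ref{thmx:artin}. We use the standard dictionary between braids and presentations~\cite{Win,CW}. Write the framing longitudes of a framed pure braid $G$ on $n$ strands as words $r_1,\dots,r_n$ in the meridians. This gives an Artin presentation of $\pi_1(\del W_G)$, whose matrix is the intersection matrix of $W_G$ up to an overall sign. Every Artin presentation arises in this way, by Artin's characterization of the braid automorphisms of a free group.

\begin{proof}[Proof of Theorems~\ref{thmx:equiv} and~\ref{thmx:artin}]
Let (A) denote the statement about presentations in Theorem~\ref{thmx:artin}. We prove a cycle of implications.

Assume Conjecture~\ref{conj:118}. A manifold with a $(g,0)$--trisection is simply-connected and has $b_2=g$. If its form is even, then it is spin. So Conjecture~\ref{conj:tri} holds.

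Assume Conjecture~\ref{conj:tri}. Consider an Artin presentation of the trivial group on $n\geq1$ generators whose matrix $A$ has even diagonal, and let $G$ be the corresponding braid. By the Poincar\'e Conjecture~\cite{MT}, $\del W_G\cong S^3$. The closed manifold $W_G\cup B^4$ has an $(n,0)$--trisection by Proposition~\ref{prop:artin-eff}. Its form is $\pm A$, which is even, and hence indefinite by Donaldson's theorem~\cite{Donaldson}. Thus $n\geq\frac{11}{8}|\sigma(A)|$, and (A) holds.

Finally, assume (A). Let $X$ be closed, simply-connected, and spin, and orient it so that $\sigma(X)\leq0$. By Theorem~\ref{thmx:stable}, some $X\#kK3$ is an Artin manifold. The corresponding presentation presents $\pi_1(S^3)=1$, has $b_2(X)+22k$ generators, and has an even matrix $A$ with $|\sigma(A)|=|\sigma(X)|+16k$. Therefore
\[b_2(X)+22k\geq\tfrac{11}{8}\bigl(|\sigma(X)|+16k\bigr)=\tfrac{11}{8}|\sigma(X)|+22k,\]
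which is Conjecture~\ref{conj:118}.
\end{proof}

\section{Efficient bridge trisections}\label{sec:surfaces}

In this section, we prove Theorem~\ref{thmx:bridge}. By Proposition~\ref{prop:perfect}, we may assume that $X=W_L\cup B^4$. Summing with $Z$ away from $\cK$ does not change $\pi_1(X\setminus\cK)$.

\subsection{Minima and maxima}

After an isotopy, $\cK$ is described by a \emph{banded unlink diagram}~\cite{MZ,HKM}. This consists of an unlink $U\subset S^3$ and bands $v_1,\dots,v_q$ attached to $U$, all disjoint from $L$. The link $U'$ obtained by resolving the bands is an unlink in $\del W_L$. The surface is the union of trivial disks for $U$ in the 0--handle, the bands, and trivial disks for $U'$ in the 4--handle.

Let $\rho_i$ be a circle that closely encircles the band $v_i$ lengthwise, so that it bounds a disk in the complement of $U'$. Then
\[\pi_1(X\setminus\cK)=\pi_1(S^3\setminus U)/R,\]
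where $R$ is normally generated by the $\rho_i$ and the components of $L$~\cite[Section~6.2]{GS}.

The bands and the 2--handles may be attached in any order. So the pair $(X,\cK)$ is unchanged if we slide a band or an attaching circle over a 2--handle, or if we band sum an attaching circle with some $\rho_i$. In particular, the proof of Lemma~\ref{lem:crossing} applies equally well to crossings between bands.

\begin{lemma}\label{lem:minmax}
For some $k$, the pair $(X\#kZ,\cK)$ has a banded unlink diagram in which $U$ and $U'$ are both connected.
\end{lemma}

\begin{proof}
Suppose that $U$ is disconnected, and choose disjoint spanning disks $D_i$ for its components $U_i$. Since $\cK$ is connected, some band $v$ joins two different components, say $U_1$ and $U_2$. Let $a$ be the core of $v$. Let $a_0$ be an arc with the same endpoints that otherwise misses the disks. Trimming their ends, we regard $a$ and $a_0$ as paths in $S^3\setminus U$.

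The group $\pi_1(X\setminus\cK)$ is cyclic, and it is normally generated by a meridian because $X$ is simply-connected. So it is generated by a meridian of $U_1$. Winding $a_0$ around $U_1$ near its initial point changes it only by an isotopy of $S^3$ that fixes $U$. After doing this a suitable number of times, we have $a_0a^{-1}\in R$.

Sum with $Z$, and select one of the new attaching circles $S$. By sliding it over $L$ and summing it with the $\rho_i$, arrange that $S$ represents the conjugacy class of $a_0a^{-1}$ in $\pi_1(S^3\setminus U)$. Slide $v$ over $S$, along a path chosen so that the new core is homotopic to $a_0$ in the complement of $U$.

This homotopy is a sequence of isotopies and self-crossing changes of the core. Carry the other bands and attaching circles along with the isotopies, and realize the crossing changes by Lemma~\ref{lem:crossing}. We may then assume that $D_1\cup v\cup D_2$ is an embedded disk, disjoint from the other $D_i$. So two minima and the band $v$ can be merged into one minimum.

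The number of maxima is unchanged. Repeat until there is a single minimum. Then turn the diagram upside down and do the same for the maxima.
\end{proof}

\subsection{Bridge position}

\begin{proof}[Proof of Theorem~\ref{thmx:bridge}]
Start with a diagram as in Lemma~\ref{lem:minmax}, and absorb the summands used so far into $X$. Position the unknot $U$ as a small meridian of the axis in $M_0$, with the ends of the cores of the bands at distinct, nonzero angles. Apply Proposition~\ref{prop:braid} to the union of $L$ and these cores, carrying the bands along.

The unknot $U$ is split from $G_k$, so its disk in the 0--handle is boundary-parallel in $W_{G_k}$. Hence the new diagram represents $(X\#kZ,\cK)$. Viewed in $S^3$, it has the following form. The attaching link $\Lambda=G_k\cup L$, together with $U$, is a closed pure braid, and each core is a segment that misses $P_0$.

Cut $S^3$ along $P_0$, so that $\theta$ takes values in $[0,1]$. The ends of the $q$ cores divide $U$ into $2q+1$ edges. Let $T$ be the union of the cores with those edges that begin at the upper end of a core. From each point of $T$ there is a unique maximal ascending path in $T$, and it ends at the top of $U$. So $T$ is a tree. If $q=0$, we let $T$ be the point $U\cap P_0$.

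Let $D\subset P_0$ be a disk containing $(\Lambda\cup U)\cap P_0$. Put $H_2=\nu(D\cup\Lambda\cup T)$, and let $H_1$ be its exterior. Adding the tree does not change the isotopy class of $H_2$. So the construction of Proposition~\ref{prop:artin-eff} gives an efficient trisection $Z_1\cup Z_2\cup Z_3$. We take the bands to lie in $H_2\times\{\frac12\}\subset Z_2$. It remains to check the pieces of $\cK$.

First, we claim that the tangle $U\cap H_1$ is trivial. Build $H_1$ by letting $\theta$ increase. We begin with the product of an interval and a disk with holes, containing a single vertical arc, which is trivial. The pair changes only at the ends of the cores.
\begin{enumerate}
\item At the upper end of a core, either two branches of $T$ merge, or an arc of the tangle ends on $\del\nu(T)$. Neither event changes the diffeomorphism type of the pair.
\item At the lower end of a core, either $T$ continues, or a new branch of $T$ begins and an arc of the tangle ends on it. Again the diffeomorphism type is unchanged, except that one new arc starts on $\del\nu(T)$. This arc is short, and it is boundary-parallel in a small ball that misses the other arcs.
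\end{enumerate}
Adding such an arc to a trivial tangle gives a trivial tangle. So $U\cap H_1$ is trivial, and it has $q+1$ strands.

Next, shrink $D$ to a tree in $P_0$ that has $U\cap P_0$ as a leaf. This exhibits $H_2$ as the boundary sum of the ball $\nu(T)$ and a handlebody having $\Lambda$ as a system of cores. The ball contains the bands and the $q+1$ arcs of $U\cap H_2$. These are joined together in the pattern of a tree, so they lie in a properly embedded disk $\Delta\subset\nu(T)$, which we can choose to miss the summing disk.

It follows that $\cK\cap H_2$ and its resolution $\cK\cap H_3$ both lie in boundary-parallel disks, so they are trivial tangles. The surface $\cK\cap Z_2$ is connected and has Euler characteristic $(q+1)-q=1$, so it is a disk. It lies in the boundary-parallel three-ball $\Delta\times I\subset Z_2$, and is therefore trivial.

Finally, $\cK\cap Z_1$ is the single minimum, and $\cK\cap Z_3$ is the single maximum together with a collar. Both are trivial disks. Thus the bridge trisection is efficient. To increase $k$, sum with the efficient trisection of $Z$ at a point of the central surface that is not on $\cK$.
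\end{proof}

\begin{thebibliography}{HLSX}

\bibitem[Ale]{Alexander} J. W. Alexander, \emph{A lemma on systems of knotted curves}, Proc. Nat. Acad. Sci. USA \textbf{9} (1923), 93--95.

\bibitem[CW]{CW} J. S. Calcut and H. E. Winkelnkemper, \emph{Artin presentations of complex surfaces}, Bol. Soc. Mat. Mexicana (3) \textbf{10} (2004), 63--87.

\bibitem[Don]{Donaldson} S. K. Donaldson, \emph{An application of gauge theory to four-dimensional topology}, J. Differential Geom. \textbf{18} (1983), 279--315.

\bibitem[Exo]{Pencils} \emph{Exotic symplectic $S^2\times S^2$ and $\CP^2\#\overline{\CP}^2$ via pencils}, preprint (2026), arXiv:2612.33972.

\bibitem[Fre]{Freedman} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Fur]{Furuta} M. Furuta, \emph{Monopole equation and the $\frac{11}{8}$-conjecture}, Math. Res. Lett. \textbf{8} (2001), 279--291.

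\bibitem[GK]{GK} D. Gay and R. Kirby, \emph{Trisecting 4--manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

\bibitem[GS]{GS} R. E. Gompf and A. I. Stipsicz, \emph{4--manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem[HKM]{HKM} M. C. Hughes, S. Kim, and M. Miller, \emph{Isotopies of surfaces in 4--manifolds via banded unlink diagrams}, Geom. Topol. \textbf{24} (2020), 1519--1569.

\bibitem[HLSX]{HLSX} M. J. Hopkins, J. Lin, X. D. Shi, and Z. Xu, \emph{Intersection forms of spin 4--manifolds and the $\mathrm{Pin}(2)$-equivariant Mahowald invariant}, Comm. Amer. Math. Soc. \textbf{2} (2022), 22--132.

\bibitem[LM]{LM} P. Lambert-Cole and J. Meier, \emph{Bridge trisections in rational surfaces}, arXiv:1810.10450.

\bibitem[Mat]{Matsumoto} Y. Matsumoto, \emph{On the bounding genus of homology 3--spheres}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 287--318.

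\bibitem[MM]{MM} M. Marengon and S. Mihajlovi\'c, \emph{Unknotting number 21 knots are slice in $K3$}, arXiv:2210.10089.

\bibitem[MT]{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monogr. \textbf{3}, Amer. Math. Soc., 2007.

\bibitem[MZ17]{MZ2} J. Meier and A. Zupan, \emph{Genus-two trisections are standard}, Geom. Topol. \textbf{21} (2017), 1583--1630.

\bibitem[MZ18]{MZ} J. Meier and A. Zupan, \emph{Bridge trisections of knotted surfaces in 4--manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 10880--10886.

\bibitem[Nor]{Norman} R. A. Norman, \emph{Dehn's lemma for certain 4--manifolds}, Invent. Math. \textbf{7} (1969), 143--147.

\bibitem[ST]{ST} J. Spreer and S. Tillmann, \emph{Determining the trisection genus of orientable and non-orientable PL 4--manifolds through triangulations}, arXiv:1712.04915.

\bibitem[Wal]{Wall} C. T. C. Wall, \emph{On simply-connected 4--manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

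\bibitem[Win]{Win} H. E. Winkelnkemper, \emph{Artin presentations I: Gauge theory, $3+1$ TQFT's and the braid groups}, J. Knot Theory Ramifications \textbf{11} (2002), 223--275.

\end{thebibliography}

\end{document}
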